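\documentclass[aps,prd,secnumarabic,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-1}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\appref}[1]{Appendix~\ref{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ints}{\int_{\mathscr{S}}\dd^3\zeta\,}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}
\title{Continuous bodies, the dynamical mass function and Dixon's center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a continuous test body in an arbitrary spacetime can be rewritten as a spinning particle that obeys the Tulczyjew condition and has all of its multipole couplings in one dynamical mass function. The internal phase space of the particle is that of the same body at rest in flat spacetime. The change of variables is local and covariant, and exists to all orders in curvature for any elastic body whose stiffness vanishes at its surface. It is exact for dust, and its series converges for analytic data. We obtain the mass function through second order in curvature, with all multipoles included. The particle follows Dixon's center of mass at linear order in curvature, and we prove that this cannot be improved. At second order the coordinates of Dixon's center can fail to commute even when the spin vanishes. For a dust cloud in Schwarzschild spacetime, this rules out every particle action of this type that has Dixon's center as its worldline.
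\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{introduction}

The laws of motion for a spinning body in a gravitational field go back to Mathisson \cite{Mathisson} and Papapetrou \cite{Papapetrou}. Dixon \cite{Dixon70,Dixon74} showed that they are exact consequences of stress--energy conservation when the momentum and spin are suitably defined. With a circle denoting the covariant derivative along a worldline $X^\alpha(s)$, the Mathisson--Papapetrou--Dixon (MPD) equations are
\begin{subequations}\label{MPD}
\begin{align}
\mathring P_\alpha &= -\tfrac12 R_{\alpha\beta\mu\nu}\dot X^\beta S^{\mu\nu}+F_\alpha \ ,\\
\mathring S_{\alpha\beta} &= 2P_{[\alpha}\dot X_{\beta]}+N_{\alpha\beta} \ .
\end{align}
\end{subequations}
The force $F_\alpha$ and torque $N_{\alpha\beta}$ come from the quadrupole and higher moments. Dixon's momentum and spin are
\begin{equation}\label{DixonPS}
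P_\alpha=\int_\Sigma \dd\Sigma_{\nu'}\,T^{\nu'}_{\mu'}K^{\mu'}{}_\alpha \ ,\qquad
S_{\alpha\beta}=2\int_\Sigma \dd\Sigma_{\nu'}\,T^{\nu'}_{\mu'}\,\xi_{[\alpha}H^{\mu'}{}_{\beta]} \ .
\end{equation}
The slice $\Sigma$ consists of the points $\exp(X,\xi)$ with $\xi$ orthogonal to a unit timelike vector $u$, and $H$ and $K$ are the Jacobi propagators (see \appref{frames}). Dixon fixes $X$ and $u$ by taking $u$ parallel to $P$ and imposing Tulczyjew's condition $S^{\alpha\beta}P_\beta=0$ \cite{Tulczyjew}. We call the resulting worldline Dixon's center of mass. Ehlers and Rudolph \cite{EhlersRudolph} found its velocity, and Schattner \cite{Schattner} proved its existence and uniqueness in sufficiently weak fields.

The MPD equations are closed only when the evolution of the higher moments is specified. This is commonly done with a worldline action, following Hanson and Regge \cite{Hanson} and Bailey and Israel \cite{Bailey}. In current work the multipole couplings are collected in a dynamical mass function $\mathcal M$ \cite{Steinhoff15,Vines16,ScheopnerVines}. After the Lagrange multipliers are eliminated, the action can be written as
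\begin{equation}\label{standard}
S=\int\left(P_\alpha\,\dd X^\alpha+\tfrac12 S_{\alpha\beta}\,\Omega^{\alpha\beta}+\Theta\right) ,\qquad
P_\alpha=\mathcal M\,u_\alpha \ ,\qquad S_{\alpha\beta}=J_{ab}\,e^a{}_\alpha e^b{}_\beta \ .
\end{equation}
Here $(u,e_a)$ is an orthonormal frame with angular velocity one--form $\Omega^{\alpha\beta}$. The internal variables range over a phase space with canonical one--form $\Theta$, on which the functions $J_{ab}$ generate rotations. The mass $\mathcal M$ is a scalar built from the internal variables and the frame components of the curvature and its derivatives. We refer to any system of this form as a \emph{spinning particle}. Rotations of the triad $e_a$ are a gauge freedom. Using them to attach the triad to the body gives the more familiar version in which the spin is an independent variable.

Scheopner and Lichtner \cite{SL1,SL2} recently studied this action with arbitrary internal variables. They showed that its momentum, spin and multipoles are those of Dixon when the action satisfies an orthogonality condition. Ramond \cite{Ramond} gave a Hamiltonian formulation for spin--induced and adiabatic tidal multipoles of every order. In these works the particle model is the starting point. It is motivated by symmetry, and its couplings are fixed by matching.

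Loomis and Brown \cite{LB} started instead from the action of a continuous body. They rewrote it as an ``effective particle'' whose momentum and spin are given by Eqs.~\eqref{DixonPS}. Their action is not of the form \eqref{standard}. Its worldline is pure gauge, its internal variables still contain the motion of the body as a whole, and their center of mass condition gives a spin supplementary condition with an octupole remainder. The separation of center of mass and internal variables is well understood in flat spacetime \cite{BT,Alba}. It has also been carried out in Newtonian gravity \cite{Chakrabarti} and for composite particles in weak fields \cite{Janson}. To our knowledge, the action \eqref{standard} has not been derived from a continuum in a general spacetime, and it has not been determined whether its worldline can then be Dixon's.

We settle both questions for elastic test bodies. In \secref{ham} we put the effective particle in Hamiltonian form, and in \secref{gauge} we remove its worldline gauge freedom exactly. The main result is in \secref{normal}, where we transform the body into a spinning particle \eqref{standard} to all orders in curvature. The mass function is computed in \secref{mass}. In \secref{dixon} we show that the particle follows Dixon's center at linear order in curvature, and we find an exact formula for the Poisson brackets of Dixon's center. In \secref{example} we apply this formula to a dust cloud, and prove that no spinning particle equivalent to the cloud can follow Dixon's center at second order. Our signature is $(-+++)$, and $[\nabla_\mu,\nabla_\nu]V^\alpha=R^\alpha{}_{\beta\mu\nu}V^\beta$.

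\section{The effective particle in Hamiltonian form}\label{ham}

In this section we cast the construction of Ref.~\cite{LB} in first--order form. The body is a congruence of worldlines $X'(s,\zeta)$, labeled by the points $\zeta^i$ of a compact region $\mathscr S\subset\mathbb R^3$ with smooth boundary. It has the elastic action \cite{DeWitt,LB}
\begin{equation}\label{elastic}
S[X']=\int\dd s\ints\mathcal L \ ,\qquad \mathcal L=-\sqrt{-\dot X^{\mu'}\dot X_{\mu'}}\;\rho(\zeta,f_{ij}) \ .
\end{equation}
The function $\rho$ is smooth and positive, and $f_{ij}=(g_{\mu'\nu'}+U_{\mu'}U_{\nu'})X^{\mu'}_{,i}X^{\nu'}_{,j}$, with $U^{\mu'}$ the four--velocity. Each worldline can be reparametrized separately. The natural boundary condition is that the traction vanishes on $\partial\mathscr S$. We include this free--surface condition in the definition of a solution. The identities below are evaluated at states that satisfy it, so the functional derivatives have no surface terms.

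As in the treatment of spinning particles by K\"unzle \cite{Kunzle} and Souriau \cite{Souriau}, we work on the bundle $\mathscr F$ of orthonormal frames $e=(X,e_A)$, where $A=(0,a)$ and $e_0=u$. It carries the one--forms $\theta^A$ and $\Omega^{AB}=-\Omega^{BA}$ defined by
\begin{equation}
\dd X=\theta^Ae_A \ ,\qquad \mathrm De_A=\Omega_A{}^Be_B \ .
\end{equation}
The dual vector fields are $\partial_A$, which parallel transports the frame along $e_A$, and the Lorentz generators $\partial_{AB}$. We write $b_a=\partial_{0a}$ for the boosts, so that
\begin{equation}\label{boost}
b_a\,e_0=-e_a \ ,\qquad b_a\,e_c=-\delta_{ac}\,e_0 \ .
\end{equation}
The six fields $(\partial_a,b_a)$ are denoted collectively by $\partial_I$. These derivatives are always taken with the frame components of the body variables held fixed.

Choose a curve $e(s)$ in $\mathscr F$, and parametrize the worldlines of the body so that $X'=\exp(X,\xi^ae_a)$. This is the normal gauge $\xi^0=0$ of Ref.~\cite{LB}. Differentiating gives
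\begin{equation}\label{velocity}
X^{\mu'}_{,i}=H^{\mu'}{}_a\,\xi^a_{,i} \ ,\qquad \dot X^{\mu'}=H^{\mu'}{}_B V^B \ ,\qquad
V^B=\dot\xi^B+\xi_A\Omega^{AB}+\kappa^B{}_A\theta^A \ ,
\end{equation}
where $\kappa=H^{-1}K$ and the one--forms are evaluated on $\dot e$. Thus $\mathcal L$ is a function of $\zeta$, $V^A$, $\xi^a_{,i}$ and the metric in normal coordinates, $G_{AB}=g_{\mu'\nu'}H^{\mu'}{}_AH^{\nu'}{}_B$. We consider histories with $V^0>0$, for which the slices advance along every worldline.

Since $\mathcal L$ is homogeneous of degree one in $V^A$, it equals $\pi_AV^A$, where $\pi_A=\partial\mathcal L/\partial V^A$ depends on the velocity only through $V^a/V^0$. We assume that the Legendre map $V^a/V^0\mapsto\pi_a$ is invertible for the states considered. Then
\begin{equation}
\pi_0=-\mathcal E\big(\zeta,G_{AB}(\xi),\xi^a_{,i},\pi_a\big) \ ,
\end{equation}
and $\partial\mathcal E/\partial\pi_a=V^a/V^0$. Let $\Gamma$ be the space of states $(\xi^a(\zeta),\pi_a(\zeta))$. The first--order action is the integral of the following one--form on $\mathscr F\times\Gamma$:
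\begin{equation}\label{Lambda}
\Lambda=P_A\theta^A+\tfrac12S_{AB}\Omega^{AB}+\Theta \ ,\qquad \Theta=\ints\pi_a\,\dd\xi^a \ .
\end{equation}
Its coefficients are
\begin{equation}\label{PS}
P_A=\ints\pi_B\,\kappa^B{}_A \ ,\qquad S_{AB}=2\ints\xi_{[A}\pi_{B]} \ .
\end{equation}
These are Dixon's momentum and spin \cite{LB}. We use the abbreviations $E=-P_0$, $J_{ab}=S_{ab}$ and
\begin{equation}
\Xi_a=S_{0a}=\ints\mathcal E\,\xi_a \ ,\qquad \chi_I=(P_a,\Xi_a) \ .
\end{equation}
Dixon's center of mass is defined by $\chi_I=0$.

For a function $F$ on $\Gamma$, let $Z_F=\{\,\cdot\,,F\}$ be its Hamiltonian vector field, so that $\iota_{Z_F}\dd\Theta=-\dd F$ on $\Gamma$. For a vector $\mathsf v$ tangent to $\mathscr F$, define
\begin{equation}
\chi(\mathsf v)=P_A\theta^A(\mathsf v)+\tfrac12S_{AB}\Omega^{AB}(\mathsf v) \ ,\qquad \bar{\mathsf v}=\mathsf v-Z_{\chi(\mathsf v)} \ .
\end{equation}
The equations obtained by varying $\xi^a$ and $\pi_a$ state that the velocity of the history is $\bar{\mathsf v}$, with $\mathsf v=\dot e$. In other words, $\bar{\mathsf v}$ moves the frame while keeping the solution fixed.

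The freedom to choose the frame is expressed by the identity
\begin{equation}\label{kernel}
\iota_{\bar{\mathsf v}}\,\dd\Lambda=0 \ .
\end{equation}
To prove it, let $\mathcal D_{\mu'}$ be the Euler--Lagrange expression of \eqref{elastic}. Reparametrization invariance gives $\mathcal D_{\mu'}\dot X^{\mu'}=0$ identically, and the equations for $\xi^a$ and $\pi_a$ give $\mathcal D_{\mu'}H^{\mu'}{}_a=0$. When $V^0>0$, the vectors $\dot X^{\mu'}$ and $H^{\mu'}{}_a$ form a basis. Hence $\mathcal D_{\mu'}=0$, and the equations obtained by varying the frame hold as well. This argument applies instant by instant. Because the Legendre map is invertible, $\dot\xi$ and $\ddot\xi$ can be chosen to realize any $\bar{\mathsf v}$ with $V^0>0$ at a given instant. The corresponding vectors $\mathsf v$ form an open cone, so \eqref{kernel} holds for all $\mathsf v$ by linearity.

We will expand in the ratio $\epsilon$ of the size of the body to the length scale of the curvature. To make this precise, hold the body fixed and replace $g$ by $\epsilon^{-2}g$. The effect is to replace $G_{AB}(\xi)$ and $\kappa^A{}_B(\xi)$ by $G_{AB}(\epsilon\xi)$ and $\kappa^A{}_B(\epsilon\xi)$, and $\partial_A$ by $\epsilon\,\partial_A$. A factor $\nabla^kR$ then has order $\epsilon^{k+2}$. The symbol $\Ord(R^k)$ denotes terms with at least $k$ curvature factors, each with any number of derivatives. Such terms are $\Ord(\epsilon^{2k})$. Statements made for small $\epsilon$ hold in a neighborhood of any given frame and state. We write $M$ for the flat spacetime value of $E$, and assume that $M>0$.

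Evaluating \eqref{kernel} on two of the basis fields, we find
\begin{equation}\label{algebra}
\mathsf v\,\chi(\mathsf w)-\mathsf w\,\chi(\mathsf v)+\{\chi(\mathsf v),\chi(\mathsf w)\}
=-\left(P_A\,\dd\theta^A+\tfrac12S_{AB}\,\dd\Omega^{AB}\right)(\mathsf v,\mathsf w) \ .
\end{equation}
The first two terms are $\Ord(R)$, and in flat spacetime this is the Poincar\'e algebra. For states with $\Xi_a=0$, the structure equations \eqref{structure} show that the right--hand side, evaluated on $(\partial_I,\partial_J)$, is $-\mathcal K_{IJ}(E)$. Here
\begin{equation}\label{Kmatrix}
\mathcal K_{IJ}(m)=\begin{pmatrix}-\tfrac12R_{abcd}J^{cd}&\ m\,\delta_{ab}\\[2pt] -m\,\delta_{ab}&\ J_{ab}\end{pmatrix} .
\end{equation}
It follows that
\begin{equation}\label{Bmatrix}
\mathcal B_{IJ}\equiv\{\chi_I,\chi_J\}=-\mathcal K_{IJ}(M)+\Ord(R) \ ,\qquad
\bar\partial_I\chi_J=-\mathcal K_{IJ}(M)+\Ord(R) \ .
\end{equation}
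Both matrices are invertible for small $\epsilon$. If in addition $P_a=\Ord(R)$, the remaining components of \eqref{algebra} give
\begin{equation}\label{others}
\bar\partial_IE=\Ord(R) \ ,\qquad \bar\partial_IJ_{ab}=\Ord(R) \ ,\qquad \bar\partial_0\chi_I=\Ord(R) \ .
\end{equation}

\section{Removing the gauge freedom}\label{gauge}

Six conditions are needed to fix the worldline and the vector $u$. Dixon's conditions $\chi_I=0$ define a subspace of $\Gamma$ whose symplectic structure depends on the curvature. We avoid this by choosing
\begin{equation}\label{conditions}
p_a\equiv\ints\pi_a=0 \ ,\qquad \Xi_a=0 \ .
\end{equation}
The second is a center of mass condition with weight $\mathcal E$. It is also exactly the spin supplementary condition $u^\alpha S_{\alpha\beta}=0$, with no octupole remainder, as is immediate from Dixon's definition of spin. The first condition uses the propagator $H$ where Dixon uses $K$. Its advantage is that $p_a$ generates the translations $\xi^a\to\xi^a+\text{const}$ in every spacetime.

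We first check that \eqref{conditions} can be inserted in the action. Let $c_I=(p_a,\Xi_a)$. Since $c_I=\chi_I+\Ord(R)$, Eq.~\eqref{Bmatrix} shows that the matrix $\bar\partial_Ic_J$ is invertible for small $\epsilon$. At a point of the surface $c_I=0$, every vector is therefore the sum of a vector tangent to the surface and a combination of the $\bar\partial_I$. The latter lie in the kernel of $\dd\Lambda$. Thus a history that is stationary under variations within the surface is stationary under all variations.

Conversely, suppose that a solution has one slice on which \eqref{conditions} holds. By the implicit function theorem the conditions can be maintained as $s$ increases, and they determine the frame up to a rotation of the triad. From \eqref{others}, the frame moves along $\partial_0+\Ord(\epsilon^2)$ apart from this rotation, so $V^0>0$ whenever $\theta^0>0$. In flat spacetime \eqref{conditions} selects the usual rest frame and center of mass. The same theorem then provides an initial slice for any family of solutions that tends smoothly to a flat spacetime solution as $\epsilon\to0$.

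Next we solve the conditions. Write
\begin{equation}\label{relative}
\xi^a(\zeta)=q^a(\zeta)+y^a \ ,\qquad \ints q^a=0 \ ,\qquad \ints\pi_a=0 \ ,
\end{equation}
and let $\Gamma_0$ be the space of such pairs $(q^a,\pi_a)$. In flat spacetime $\Xi_a=My_a+\ints\mathcal E\,q_a$, with $\mathcal E$ independent of $y$. For small $\epsilon$ the equation $\Xi_a=0$ therefore has a unique solution $y^a(e,q,\pi)$ near its flat value. Because $p_a=0$, the shift $y^a$ drops out of both $\Theta$ and $J_{ab}$:
\begin{equation}\label{internal}
\Theta=\ints\pi_a\,\dd q^a \ ,\qquad J_{ab}=2\ints q_{[a}\pi_{b]} \ .
\end{equation}
This holds even though $y^a$ depends on the frame and on the geometry. The space $\Gamma_0$ with the structure \eqref{internal} is the phase space of the body at rest in flat spacetime. From now on, $M$ is the rest mass regarded as a function on $\Gamma_0$.

The one--form \eqref{Lambda} has become
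\begin{equation}\label{reduced}
\Lambda=-E\,\theta^0+r_a\theta^a+\tfrac12J_{ab}\Omega^{ab}+\Theta \ ,
\end{equation}
where
\begin{equation}\label{Er}
E=-\ints\pi_B\,\kappa^B{}_0 \ ,\qquad r_a=\ints\pi_B\left(\kappa^B{}_a-\delta^B_a\right)
\end{equation}
are evaluated at $\xi=q+y$. The residual momentum $r_a$ is the value of Dixon's $P_a$ in this gauge, and it is $\Ord(R)$.

We conclude that, \emph{for small $\epsilon$, the extremals of \eqref{reduced} on $\mathscr F\times\Gamma_0$ that obey $\theta^0>0$ and the free--surface condition are exactly the motions of the body that admit a slice satisfying \eqref{conditions}.} No series has been truncated. The only gauge freedoms left are reparametrizations of $s$ and rotations of the triad.

\section{Continuous bodies written as spinning particles}\label{normal}

The action \eqref{reduced} differs from \eqref{standard} only by the term $r_a\theta^a$. In this section we remove that term with Moser's deformation method \cite{Moser}. The procedure is a resummed version of the order--by--order redefinitions of worldline variables used in post--Newtonian theory \cite{DamourSchafer,Vines16}.

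We assume from here on that the stiffness of the material goes to zero at the surface:
\begin{equation}\label{surface}
\partial\rho/\partial f_{ij}=0\quad\text{for all } f_{ij} \text{ when } \zeta\in\partial\mathscr S \ .
\end{equation}
Dust satisfies this trivially, and there is no restriction on $\rho$ in the interior. With \eqref{surface}, the free--surface condition holds for every state. The variation of $r_a$ on $\Gamma_0$ is
\begin{equation}\label{deltar}
\delta r_a=\delta P_a-\frac{\partial P_a}{\partial y^b}\left[\left(\frac{\partial\Xi}{\partial y}\right)^{-1}\right]^{bc}\delta\Xi_c \ ,
\end{equation}
where the variations on the right are taken at fixed $y$. Neither has a surface term, so $r_a$ has a smooth Hamiltonian vector field $Z_{r_a}$ on $\Gamma_0$. Its components are $\delta r_a/\delta\pi$ and $-\delta r_a/\delta q$, with their averages over $\mathscr S$ subtracted. Brackets in this section and the next refer to $\Gamma_0$.

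The mass function is not known in advance, so we treat the mass as an independent variable $m>0$. On the space with coordinates $(m,e,q,\pi)$, consider the one--forms
\begin{equation}\label{Lambdat}
\Lambda_t=-m\,\theta^0+t\,r_a\theta^a+\tfrac12J_{ab}\Omega^{ab}+\Theta \ ,\qquad 0\le t\le1 \ .
\end{equation}
The body is described by $\Lambda_1$ on the hypersurface $m=E$. A spinning particle is described by $\Lambda_0$ on a hypersurface $m=\mathcal M$. We look for a vector field $Y_t$ that satisfies
\begin{equation}\label{Moser}
\iota_{Y_t}\dd\Lambda_t+r_a\theta^a=0 \ .
\end{equation}

The structure equations \eqref{structure} give
\begin{align}\label{dLambdat}
\dd\Lambda_t={}&-\dd m\wedge\theta^0-m\,\Omega^{0a}\wedge\theta^a+t\,\dd r_a\wedge\theta^a
+t\,r_a\left(\Omega^{0a}\wedge\theta^0+\Omega^{ab}\wedge\theta^b\right)+\dd\Theta\nonumber\\
&+\tfrac12\,\dd J_{ab}\wedge\Omega^{ab}
+\tfrac12J_{ab}\left(\Omega^{0a}\wedge\Omega^{0b}+\Omega^{ac}\wedge\Omega^{cb}-\tfrac12R^{ab}{}_{CD}\,\theta^C\wedge\theta^D\right) .
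\end{align}
We take
\begin{equation}\label{Y}
Y_t=h\,\frac{\partial}{\partial m}+x^a\partial_a+w^ab_a-t\,x^aZ_{r_a} \ ,
\end{equation}
and test Eq.~\eqref{Moser} in each direction. It holds on $\partial/\partial m$ because $\theta^0(Y_t)=0$. It holds on vectors tangent to $\Gamma_0$ because the last term of \eqref{Y} cancels the contribution of $t\,\dd r_a\wedge\theta^a$.

For the rotations, use the fields $\bar\partial_{ab}=\partial_{ab}-Z_{J_{ab}}$. They rotate the triad while leaving the vectors $q^ae_a$ and $\pi^ae_a$ fixed, so they preserve $\Lambda_t$. Also $\Lambda_t(\bar\partial_{ab})=J_{ab}-\Theta(Z_{J_{ab}})=0$. By Cartan's formula they lie in the kernel of $\dd\Lambda_t$. Since $\theta^c(\bar\partial_{ab})=0$, Eq.~\eqref{Moser} holds on them.

The remaining directions are $b_c$, $\partial_c$ and $\partial_0$. They yield, respectively,
\begin{subequations}\label{system}
\begin{align}
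m\,x_c&=J_{ca}w^a+t\,x^a\,b_cr_a \ ,\label{sysx}\\
m\,w_c&=r_c+t\,w^a\,b_ar_c+x^a\left[-\tfrac12R_{acde}J^{de}+t\left(\partial_ar_c-\partial_cr_a\right)+t^2\{r_a,r_c\}\right] ,\label{sysw}\\
h&=t\,r_aw^a-x^a\left(\tfrac12R_{a0de}J^{de}+t\,\partial_0r_a\right) .\label{sysh}
\end{align}
\end{subequations}
The first two are six linear equations for $x^a$ and $w^a$. Their matrix has determinant $m^6$ at $\epsilon=0$, so they have a unique solution for small $\epsilon$. The third then gives $h$. To lowest order,
\begin{equation}\label{lowest}
w_a=\frac{r_a}{m}+\Ord(R^2) \ ,\qquad x_a=\frac{J_{ab}r^b}{m^2}+\Ord(R^2) \ ,\qquad h=\Ord(R^2) \ .
\end{equation}

Let $\Phi_t$ be the flow of $Y_t$, starting from the identity. Cartan's formula and Eq.~\eqref{Moser} imply
\begin{equation}
\frac{\dd}{\dd t}\,\Phi_t^*\Lambda_t=\Phi_t^*\left(\iota_{Y_t}\dd\Lambda_t+\dd\,[\Lambda_t(Y_t)]+r_a\theta^a\right)=\dd\,\Phi_t^*[\Lambda_t(Y_t)] \ .
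\end{equation}
Integrating, we obtain
\begin{equation}\label{pullback}
\Phi_1^*\Lambda_1=\Lambda_0+\dd W \ ,\qquad W=\int_0^1\dd t\;\Phi_t^*[\Lambda_t(Y_t)] \ .
\end{equation}

We must say in what sense the flow exists. By \appref{frames}, each coefficient in the $\epsilon$ expansion of $E$ or $r_a$ is a polynomial in the frame components of the curvature and its derivatives, with coefficients that are smooth functions on $\Gamma_0$. Call such an expansion a \emph{local series}, allowing smooth dependence on $m$ and $t$. The solution of \eqref{system} consists of local series, and $Y_t$ maps local series to local series. Moreover, $Y_t$ raises the order in $\epsilon$ by at least two. The same is true of the Lie derivative $\pounds_{Y_t}$, acting on the components of a form in the basis $(\dd m,\theta^A,\Omega^{AB},\dd q,\dd\pi)$. Hence only finitely many terms of
\begin{equation}\label{iteration}
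\Phi_t^*=1+\int_0^t\dd t_1\,\pounds_{Y_{t_1}}+\int_0^t\dd t_1\int_0^{t_1}\dd t_2\,\pounds_{Y_{t_2}}\pounds_{Y_{t_1}}+\cdots
\end{equation}
contribute at each order. This defines $\Phi_t$ and proves \eqref{pullback} to all orders, for any smooth metric and smooth state. In \appref{convergence} we show that the flow exists exactly for dust, and that the series converges for analytic data.

It remains to find the hypersurface that $\Phi_1$ carries into $m=E$. We have $\Phi_1^*(m-E)=m-E+\Ord(R^2)$, so the equation
\begin{equation}\label{defM}
\Phi_1^*(m-E)=0
\end{equation}
has a unique solution $m=\mathcal M(e,q,\pi)$. It is invariant under the rotations $\bar\partial_{ab}$, because $Y_t$ and $E$ are. On this hypersurface $\Phi_1$ defines a change of the variables $(e,q,\pi)$. It equals the identity in flat spacetime, so it is invertible, and Eq.~\eqref{pullback} becomes
\begin{equation}\label{main}
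\Lambda=-\mathcal M\,\theta^0+\tfrac12J_{ab}\Omega^{ab}+\Theta+\dd W \ .
\end{equation}
Since $-\theta^0=u_\alpha\dd X^\alpha$, this is the action \eqref{standard} plus an endpoint term.

Our main result is thus the following. \emph{In any spacetime, an elastic body satisfying \eqref{surface} is equivalent, to all orders in $\epsilon$, to a spinning particle \eqref{standard} whose internal phase space is the flat spacetime phase space $\Gamma_0$. The mass function and the change of variables are local series, with coefficients that depend on the body but not on the spacetime. For dust the equivalence is exact at small $\epsilon$. If the metric, the function $\rho$ and the state are real analytic, the series converge at small $\epsilon$ and the equivalence is again exact.}

Condition \eqref{surface} was used only to define $Z_{r_a}$, which enters $Y_t$ at second order. Without it, Eq.~\eqref{main} still holds through linear order in curvature.

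The equations of motion for \eqref{main} are the MPD equations \eqref{MPD}, with $S^{\alpha\beta}P_\beta=0$ identically and
\begin{equation}
F_A=(u\cdot\dot X)\,\partial_A\mathcal M \ ,\qquad N_{AB}=(u\cdot\dot X)\,\partial_{AB}\mathcal M
\end{equation}
(see \appref{frames}). They are closed by the internal equations
\begin{equation}
\frac{\dd}{\dd s}(q,\pi)=-(u\cdot\dot X)\,\{(q,\pi),\mathcal M\}-\tfrac12\Omega^{ab}\,\{(q,\pi),J_{ab}\} \ .
\end{equation}

The construction uses no structure other than the metric, so an isometry commutes with $\Phi_1$ and preserves $W$. Contracting \eqref{main} with a Killing field $k$, lifted to $\mathscr F$, then shows that the particle's charge
\begin{equation}\label{charge}
P_\alpha k^\alpha+\tfrac12S^{\alpha\beta}\nabla_\alpha k_\beta
\end{equation}
equals the conserved charge of the body. Furthermore, Eq.~\eqref{main} holds for every metric and without use of the equations of motion. Varying the metric shows that, order by order, the stress--energy tensors of the body and the particle differ only by terms proportional to those equations.

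\section{The mass function}\label{mass}

We now evaluate $\mathcal M$ through second order in curvature. Let $T^{AB}$ be the flat spacetime stress--energy tensor of the state $(q,\pi)$, with $\xi$ measured from the flat center of mass. Then $\pi^A\dd^3\zeta=T^{A0}\dd^3\xi$. Since $\mathcal E$ is a Legendre transform of $\mathcal L$, a small change in the metric at fixed $(\xi,\pi)$ changes it by
\begin{equation}\label{deltaE}
\delta\mathcal E\,\dd^3\zeta=-\tfrac12T^{AB}\delta G_{AB}\,\dd^3\xi \ .
\end{equation}
The curvature correction to $y^a$ has no effect at linear order, because $M$ is invariant under translations. Inserting the expansions \eqref{Gkappa} in \eqref{Er}, we find
\begin{subequations}\label{linear}
\begin{align}
E&=M+\sum_{n\ge2}\frac{1}{(n+1)!}\int\dd^3\xi\left[(n-1)T^{AB}+2T^{A0}\delta^B_0\right]\nabla_\xi^{\,n-2}R_{A\xi B\xi}+\Ord(R^2) \ ,\label{linearE}\\
r_a&=-\sum_{n\ge2}\frac{2}{(n+1)!}\int\dd^3\xi\;T^{A0}\,\nabla_\xi^{\,n-2}R_{A\xi a\xi}+\Ord(R^2) \ .\label{linearr}
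\end{align}
\end{subequations}
An index $\xi$ denotes contraction with $\xi^ae_a$, and the curvature is evaluated at $X$. When only $T^{00}$ is kept, the $n$th term of \eqref{linearE} is $(1/n!)\int\dd^3\xi\,T^{00}\nabla_\xi^{n-2}R_{0\xi0\xi}$. This is the Newtonian energy of a $2^n$--pole.

From \eqref{Y} we have
\begin{equation}
Y_t(m-E)=h-x^a\partial_aE-w^ab_aE+t\,x^a\{E,r_a\} \ ,
\end{equation}
which is $\Ord(R^2)$. The double integral in \eqref{iteration} therefore contributes to \eqref{defM} only at $\Ord(R^3)$. Using \eqref{sysh} and \eqref{lowest} and integrating over $t$, we obtain
\begin{equation}\label{secondorder}
\mathcal M=E-\frac{r_ar^a}{2M}+\frac{r^a}{M}\,b_aE
+\frac{J^{ab}r_b}{M^2}\left[\partial_aE+\tfrac12R_{a0cd}J^{cd}+\tfrac12\,\partial_0r_a+\tfrac12\{r_a,M\}\right]+\Ord(R^3) \ .
\end{equation}
In the first term, $E$ is the exact function \eqref{Er}. In the other terms the linear expressions \eqref{linear} suffice. The result contains every multipole at first and second order in curvature, and in particular it is complete through $\epsilon^5$.

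The first two terms of \eqref{secondorder} are the expansion of $\sqrt{E^2-r_ar^a}$, the norm of Dixon's momentum in the gauge of \secref{gauge}. The others account for the displacement of the frame and of the internal state. The internal variables have not been integrated out, so the tidal response of the body is produced by their motion.

\section{Dixon's center of mass}\label{dixon}

In this section we compare the worldline of the spinning particle with Dixon's center. We begin at linear order.

Let $e$ be the frame of the particle, and let $e'$ be its image under $\Phi_1$. By \eqref{Y} and \eqref{lowest}, $e'$ is reached from $e$ by the displacement $Y^I=(x^a,w^a)$, and the internal variables change only at $\Ord(R^2)$. At $e'$ the body has $\chi_J=(r_a,0)$. We evaluate $\chi_J$ for the same solution at $e$ by moving back along $\bar\partial_I$. Equation \eqref{Bmatrix} gives
\begin{equation}
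\chi_J\big|_e=\chi_J\big|_{e'}+Y^I\mathcal K_{IJ}(M)+\Ord(R^2)
=\left(r_c-Mw_c\,,\ Mx_c-J_{ca}w^a\right)+\Ord(R^2) \ .
\end{equation}
Both entries are $\Ord(R^2)$ by \eqref{lowest}. Since $\bar\partial_I\chi_J$ is invertible, Dixon's frame lies within $\Ord(R^2)$ of $e$. By \eqref{others}, the values of $E$ and $J_{ab}$ change only at $\Ord(R^2)$ in these displacements.

Therefore \emph{the worldline, momentum and spin of the particle agree with Dixon's at linear order in curvature, for all multipoles.} The two worldlines are separated by at most $\Ord(\epsilon^4)$ times the size of the body.

To go further, we compute the Poisson brackets of Dixon's center. The argument of \secref{gauge} applies equally to the conditions $\chi_I=0$. On that surface,
\begin{equation}\label{DixonLambda}
\Lambda=-E\,\theta^0+\tfrac12J_{ab}\Omega^{ab}+\Theta \ .
\end{equation}
This resembles the action of a spinning particle. However, the internal variables are now confined to a subspace of $\Gamma$ that moves when the frame moves. A displacement $\partial_I$ must be accompanied by a change of state, which we take to be
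\begin{equation}
\hat\partial_I=\partial_I+\lambda_I^KZ_{\chi_K} \ ,\qquad \mathcal B_{JK}\lambda_I^K=-\partial_I\chi_J \ .
\end{equation}
Here the brackets again refer to $\Gamma$. The second equation ensures that $\hat\partial_I\chi_J=0$.

If $\delta$ is a change of state at fixed frame with $\delta\chi_K=0$, then $\dd\Lambda(\hat\partial_I,\delta)=-\lambda^K_I\,\delta\chi_K=0$. Thus the $\hat\partial_I$ are symplectically orthogonal to the internal directions. Their mutual products follow from \eqref{DixonLambda} and $\dd\Theta(Z_{\chi_K},Z_{\chi_L})=-\mathcal B_{KL}$:
\begin{equation}\label{Cmatrix}
\mathcal C_{IJ}\equiv\dd\Lambda(\hat\partial_I,\hat\partial_J)
=\mathcal K_{IJ}(E)+(\mathcal B^{-1})^{KL}\,\partial_I\chi_K\,\partial_J\chi_L \ .
\end{equation}
This formula is exact. The last term has the structure of a Berry curvature for the family of subspaces $\chi_I=0$.

The physical phase space is obtained by placing $X$ on a fixed spacelike hypersurface and dividing by the rotations of the triad. Consider a state for which $u$ is normal to the hypersurface. The tangent space is then spanned by the $\hat\partial_I$ and the internal directions. The Hamiltonian vector field of a function $F(X)$ is $(\mathcal C^{-1})^{Ia}\,\partial_aF\;\hat\partial_I$. For coordinates with $\partial_aX^b=\delta_a^b$ at the given point, it follows that
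\begin{equation}\label{XXexact}
\{X^a,X^b\}=(\mathcal C^{-1})^{ab} \ ,
\end{equation}
where the right--hand side is the translation--translation block of $\mathcal C^{-1}$. In flat spacetime this is the familiar $J^{ab}/M^2$ \cite{Pryce}.

Now suppose that $J_{ab}=0$. Then the diagonal blocks of $\mathcal K$ vanish, and
\begin{equation}
\mathcal K^{-1}=\frac1E\begin{pmatrix}0&-1\\1&0\end{pmatrix} ,\qquad
\mathcal B^{-1}=\frac1M\begin{pmatrix}0&1\\-1&0\end{pmatrix}+\Ord(R) \ .
\end{equation}
The last term of \eqref{Cmatrix} is $\Ord(R^2)$. Expanding the inverse of $\mathcal C$, we find
\begin{equation}\label{XXzero}
\{X^a,X^b\}=\frac{1}{M^3}\left(b_aP_c\;b_b\Xi^c-b_bP_c\;b_a\Xi^c\right)+\Ord(R^3) \ .
\end{equation}
The coordinates of Dixon's center therefore need not commute, even for a body with no spin.

For a spinning particle the result is different. Let the internal phase space and the mass function be arbitrary, and work first with the form $\Lambda_0$ in which $m$ is independent. The displacements $\partial_I$ need no accompanying change of state, so the matrix that replaces $\mathcal C$ is $\mathcal K(m)$. The Hamiltonian vector field of $F(X)$ is $(\mathcal K^{-1})^{Ia}\partial_aF\,\partial_I$ plus a multiple of $\partial/\partial m$. The matrix $\mathcal K$ can be inverted with the identity $JAJ=\tfrac12\mathrm{tr}(JA)\,J$, valid for antisymmetric $3\times3$ matrices. This gives the known bracket \cite{Kunzle,Souriau,Ramond}
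\begin{equation}\label{XXparticle}
\{X^\alpha,X^\beta\}=\frac{S^{\alpha\beta}}{m^2+\tfrac14R_{\mu\nu\rho\sigma}S^{\mu\nu}S^{\rho\sigma}} \ .
\end{equation}
We assume, as usual, that the denominator is nonzero.

The physical brackets are the Dirac brackets for the constraint $m=\mathcal M$ and the choice of hypersurface. Each correction to the bracket of two coordinates contains a factor $\{X^\alpha,m-\mathcal M\}$ for one of them, and this factor is proportional to $\dot X^\alpha$. Hence \eqref{XXparticle} is unchanged for two coordinates whose velocities vanish.

\section{Example: Dust in Schwarzschild spacetime}\label{example}

We now show that \eqref{XXzero} and \eqref{XXparticle} cannot be reconciled. Place $X$ on the polar axis of Schwarzschild spacetime, on a surface of constant Schwarzschild time. Let $e_A$ be the static frame, with $e_3$ pointing along the axis. Let $X^1$ and $X^2$ be the usual Cartesian coordinates transverse to the axis. The independent curvature components are
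\begin{equation}
R_{0101}=R_{0202}=\lambda \ ,\quad R_{0303}=-2\lambda \ ,\quad R_{1212}=2\lambda \ ,\quad R_{1313}=R_{2323}=-\lambda \ ,
\end{equation}
where $\lambda$ is the mass of the black hole divided by the cube of the areal radius.

The body is a dust cloud, so $\rho$ is independent of $f_{ij}$ and the flat energy density is $\mathcal E=\sqrt{\rho^2+\pi_a\pi^a}$. Take $\mathscr S$ to be a ball centered on the origin, $\rho$ constant, and
\begin{equation}\label{cloud}
\xi^a=(\zeta^1,\zeta^2,2\zeta^3) \ ,\qquad \pi_a=\varphi\,(\psi-\bar\psi)\,(-\xi_2,\xi_1,0) \ ,\qquad \psi=\xi_3^2-\xi_\perp^2 \ .
\end{equation}
Here $\xi_\perp^2=\xi_1^2+\xi_2^2$, $\varphi$ is a small positive constant, and $\bar\psi$ is the average of $\psi$ with weight $\xi_\perp^2\dd^3\zeta$. The cloud is a prolate spheroid whose polar and equatorial regions rotate in opposite senses.

The choice of $\bar\psi$ makes $J_{12}=0$. Axial symmetry makes the other components of $J_{ab}$ vanish, along with $P_1$, $P_2$, $\Xi_1$ and $\Xi_2$. In flat spacetime $P_3=\Xi_3=0$ as well. We restore these last two conditions in curved spacetime by adding constants of order $\epsilon^2$ to $\xi^3$ and $\pi_3$, which the implicit function theorem allows. This affects neither the axial symmetry nor $J_{ab}$. Then $X$ is exactly Dixon's center, and the spin is exactly zero.

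To evaluate \eqref{XXzero} we need the boost derivatives of the curvature. In the static frame, components with exactly one index $0$ vanish. By \eqref{boost}, so do $b_cR_{0\xi0\xi}$ and $b_cR_{a\xi b\xi}$. The remaining derivative is
\begin{equation}
n_{ca}\equiv b_cR_{0\xi a\xi}=-R_{c\xi a\xi}-\delta_{ca}R_{0\xi0\xi}+\xi_cR_{0\xi0a} \ ,
\end{equation}
with components
\begin{equation}
n_{1a}=3\lambda\left(\xi_3^2-\xi_2^2,\ \xi_1\xi_2,\ -\xi_1\xi_3\right) ,\qquad
n_{2a}=3\lambda\left(\xi_1\xi_2,\ \xi_3^2-\xi_1^2,\ -\xi_2\xi_3\right) .
\end{equation}
From Eqs.~\eqref{PS}, \eqref{deltaE} and \eqref{Gkappa}, at order $\epsilon^2$,
\begin{equation}
b_cP_a=-\frac13\ints\mathcal E\,n_{ca} \ ,\qquad b_c\Xi_a=\frac13\ints\xi_a\,n_{cb}\,\pi^b \ .
\end{equation}

For $c=1,2$ the momentum \eqref{cloud} satisfies $n_{cb}\pi^b=3\lambda\,\psi\,\pi_c$. Using axial symmetry in the first integral, we find for these values of $c$
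\begin{equation}
b_cP_a=-\lambda\,Q\,\delta_{ca} \ ,\qquad b_2\Xi_1-b_1\Xi_2=\lambda\,C \ ,
\end{equation}
where
\begin{subequations}
\begin{align}
Q&=\ints\mathcal E\left(\xi_3^2-\tfrac12\xi_\perp^2\right) ,\\
C&=\ints\psi\,(\xi_1\pi_2-\xi_2\pi_1)=\varphi\ints\xi_\perp^2\,(\psi-\bar\psi)^2 \ .
\end{align}
\end{subequations}
The quadrupole moment $Q$ is positive for small $\varphi$, since the cloud is prolate. The current moment $C$ is also positive. Equation \eqref{XXzero} becomes
\begin{equation}\label{obstruction}
\{X^1,X^2\}=-\frac{\lambda^2\,Q\,C}{M^3}+\Ord(\epsilon^5) \ ,
\end{equation}
which is nonzero for small $\epsilon$.

Suppose now that the solutions near this one could be identified with the solutions of a spinning particle, in such a way that the particle follows Dixon's center. Suppose that the identification preserves the Poisson brackets and commutes with the rotations of Schwarzschild spacetime. Any covariant change of variables in the action has these two properties.

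The charges \eqref{charge} of the three rotational Killing fields generate the same transformations in both descriptions, so they can differ only by constants. Each charge is the bracket of the other two, so the constants vanish. The Killing field of rotations about the axis is zero on the axis, and there its charge is $S^{12}$. For the cloud this charge is $J_{12}=0$. The particle, which sits at the same point, must also have $S^{12}=0$.

By axial symmetry Dixon's center moves along the axis, so $\dot X^1=\dot X^2=0$. Equation \eqref{XXparticle} then applies to the physical brackets and gives $\{X^1,X^2\}=0$ exactly. This contradicts \eqref{obstruction}.

We have proved that \emph{no spinning particle \eqref{standard}, whatever its internal phase space and mass function, is canonically and covariantly equivalent to the dust cloud with Dixon's center of mass as its worldline.} The particle of \secref{normal} is exactly equivalent to the cloud. For the state \eqref{cloud} it also moves along the axis, so its transverse coordinates commute. Since \eqref{obstruction} is of order $\epsilon^4$, its worldline must depart from Dixon's at that order for some states. The estimate in \secref{dixon} is therefore sharp.

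\section{Discussion}\label{discussion}

Loomis and Brown showed that a continuous body is an effective particle with an arbitrary worldline. In \secref{gauge} and \secref{normal} we carried this reduction to the form used in worldline effective theories. The Tulczyjew condition holds exactly, the internal phase space is independent of the spacetime, and all multipole couplings are contained in one scalar. For the bodies considered here, the action \eqref{standard} is thus a consequence of continuum mechanics. Its couplings can be computed to any order from Eqs.~\eqref{system} and \eqref{defM}.

The results of \secref{dixon} and \secref{example} separate two notions of center that are often identified. Both satisfy $S^{\alpha\beta}P_\beta=0$, each with its own momentum and spin, and both reproduce the Killing charges. Dixon's center is defined by the integrals \eqref{DixonPS}, while the center in \eqref{standard} has the brackets \eqref{XXparticle}. A general body has a single center with both properties only through linear order in curvature. This does not conflict with Refs.~\cite{SL1,SL2}, which give a condition under which the variables of a particle action are Dixon's. It shows that for a continuous body the identification cannot always be arranged. The distinction matters when couplings quadratic in curvature are fixed by matching to Dixon's moments.

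Aguilar \emph{et al.} \cite{Aguilar} earlier tested center of mass definitions against associativity and a compatibility condition on Poisson brackets, and ruled out Dixon's on that basis. The obstruction found here concerns a different property, equivalence to the action \eqref{standard}, and it is absent in flat spacetime.

Our analysis has limits. It treats conservative test bodies, and self--gravity is not included. Beyond linear order in curvature, Eq.~\eqref{main} requires the surface condition \eqref{surface}, although the exact action \eqref{reduced} does not. For elastic bodies that are smooth but not analytic, we have established \eqref{main} to all orders without proving convergence. Finally, these are statements about actions, local in phase space. We have not estimated how long the solutions of a truncated action stay close to those of the full body.

\appendix

\section{Frames and Jacobi Propagators}\label{frames}

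In our conventions, the structure equations on $\mathscr F$ are
\begin{equation}
\dd\theta^A=\Omega^A{}_B\wedge\theta^B \ ,\qquad
\dd\Omega^{AB}=\Omega^A{}_C\wedge\Omega^{CB}-\tfrac12R^{AB}{}_{CD}\,\theta^C\wedge\theta^D \ .
\end{equation}
The components used most often in the text are
\begin{subequations}\label{structure}
\begin{align}
\dd\theta^0&=\Omega^{0a}\wedge\theta^a \ ,\\
\dd\theta^a&=\Omega^{0a}\wedge\theta^0+\Omega^{ab}\wedge\theta^b \ ,\\
\dd\Omega^{ab}&=\Omega^{0a}\wedge\Omega^{0b}+\Omega^{ac}\wedge\Omega^{cb}-\tfrac12R^{ab}{}_{CD}\,\theta^C\wedge\theta^D \ .
\end{align}
\end{subequations}

Consider any one--form of the type \eqref{Lambda}, and let $L=P_A\theta^A+\tfrac12S_{AB}\Omega^{AB}$, evaluated on the velocity of a history. Contract $\dd\Lambda$ with this velocity, and then with $\partial_A$ or $\partial_{AB}$. The terms containing $\Omega$ combine with $\dot P_A$ and $\dot S_{AB}$ to form covariant derivatives, such as $\mathring P_A=\dot P_A+P_B\Omega^B{}_A$. The resulting equations are
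\begin{equation}
\mathring P_A=-\tfrac12R_{ABCD}\dot X^BS^{CD}+\partial_AL \ ,\qquad
\mathring S_{AB}=2P_{[A}\dot X_{B]}+\partial_{AB}L \ ,
\end{equation}
where the derivatives of $L$ act only on its coefficients $P_A$ and $S_{AB}$. These are the MPD equations. For \eqref{main}, the only coefficient that depends on the frame is $\mathcal M$.

The Jacobi propagators are defined by the variation of $x'=\exp(X,\xi)$,
\begin{equation}
\delta x^{\mu'}=K^{\mu'}{}_\alpha\,\delta X^\alpha+H^{\mu'}{}_\alpha\,\mathrm D\xi^\alpha \ .
\end{equation}
In a frame that is parallel along the geodesic $\exp(X,\tau\xi)$, they are the values at $\tau=1$ of solutions to the matrix equation $j''=-\mathsf R(\tau)\,j$. The Taylor series of $\mathsf R$ is
\begin{equation}
\mathsf R^A{}_B(\tau)=\sum_{k\ge0}\frac{\tau^k}{k!}\,\nabla_\xi^{\,k}R^A{}_{\xi B\xi} \ .
\end{equation}
The initial data $(j,j')$ are $(1,0)$ for $K$ and $(0,1)$ for $H$. Iterating the equation shows that the terms of degree $n$ in $\xi$ are polynomials in the curvature and its derivatives, of order $\epsilon^n$. The same then holds for $G_{AB}$ and $\kappa^A{}_B$.

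One iteration gives the terms linear in curvature. The coefficient of $\nabla_\xi^{n-2}R^A{}_{\xi B\xi}$ is $-1/n!$ in $K$ and $-(n-1)/(n+1)!$ in $H$. Therefore
\begin{subequations}\label{Gkappa}
\begin{align}
G_{AB}&=\eta_{AB}-\sum_{n\ge2}\frac{2(n-1)}{(n+1)!}\,\nabla_\xi^{\,n-2}R_{A\xi B\xi}+\Ord(R^2) \ ,\\
\kappa^A{}_B&=\delta^A_B-\sum_{n\ge2}\frac{2}{(n+1)!}\,\nabla_\xi^{\,n-2}R^A{}_{\xi B\xi}+\Ord(R^2) \ .
\end{align}
\end{subequations}

\section{Existence and Convergence of the Flow}\label{convergence}

For dust, $\mathcal E$ does not depend on $\xi^a_{,i}$. The functional derivatives in \eqref{deltar} are then smooth functions of the values of $q$ and $\pi$ at one point and of finitely many integrals. It follows that $Y_t$ is a smooth vector field when $(q,\pi)$ ranges over the Banach space of $C^1$ functions on $\mathscr S$. The field and its derivatives are $\Ord(\epsilon^2)$ near any given state. For small $\epsilon$ its flow exists for $0\le t\le1$, and is a diffeomorphism onto its image. The derivation of \eqref{pullback} is then exact, and \eqref{defM} is solved by the implicit function theorem.

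For an elastic body $Y_t$ contains spatial derivatives, and we use the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} in the following form. Let $B_\sigma$, $0<\sigma\le\sigma_0$, be Banach spaces with $B_\sigma\subset B_{\sigma'}$ and $\|\cdot\|_{\sigma'}\le\|\cdot\|_\sigma$ for $\sigma'<\sigma$. Suppose that for all $\sigma'<\sigma$ the function $F(\tau,U)$ is continuous, with values in $B_{\sigma'}$, for $\tau\ge0$ and $\|U\|_\sigma<c_0$, and that
\begin{equation}\label{CK}
\|F(\tau,U)-F(\tau,U')\|_{\sigma'}\le\frac{c_1\|U-U'\|_\sigma}{\sigma-\sigma'} \ ,\qquad
\|F(\tau,0)\|_{\sigma'}\le\frac{c_2}{\sigma_0-\sigma'} \ .
\end{equation}
Then there is a constant $a>0$, depending only on $c_0$, $c_1$, $c_2$ and $\sigma_0$, such that $\dd U/\dd\tau=F$ with $U(0)=0$ has a unique solution with $\|U\|_\sigma<c_0$ for $\tau<a(\sigma_0-\sigma)$. The solution is the limit of successive approximations.

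Assume that the metric and $\rho$ are real analytic, and that the initial state is real analytic on a neighborhood of $\mathscr S$. Let $U$ be the deviation of $(m,e,q,q_{,i},\pi)$ from its initial value, with $e$ described by analytic coordinates. We treat $q_{,i}$ as an independent variable that evolves by the gradient of the equation for $q$. This preserves its relation to $q$. For $B_\sigma$ we take the supremum norm, with the fields holomorphic at complex distance less than $\sigma_0+\sigma$ from $\mathscr S$. Choose $\sigma_0$ and $c_0$ small enough that $\mathcal E$, $G_{AB}$, $\kappa^A{}_B$ and $y^a$ are holomorphic and bounded on the resulting range of values, for all sufficiently small complex $\epsilon$.

Both $P_a$ and $\Xi_a$ are integrals of functions of $(\zeta,\xi,\xi_{,i},\pi)$. By \eqref{deltar}, each field component of $Y_t$, including that of $q_{,i}$, therefore has the form
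\begin{equation}\label{form}
\Psi+\partial_i\Psi^i \ .
\end{equation}
The functions $\Psi$ and $\Psi^i$ depend holomorphically on $\zeta$, on $U(\zeta)$ and on finitely many parameters. The parameters are $t$, $\epsilon$, $m$, $e$, and integrals over the real region $\mathscr S$ such as those in \eqref{system}. The finite--dimensional components of $Y_t$ depend on these parameters alone.

Some of the integrals contain derivatives of $U$. Since $\mathscr S$ is at distance at least $\sigma_0$ from the edge of the complex domain, Cauchy's estimate makes them bounded and Lipschitz in $\|U\|_\sigma$, uniformly in $\sigma$. Cauchy's estimate applied to the explicit derivative in \eqref{form} gives the factor $1/(\sigma-\sigma')$.

All components of $Y_t$ are $\Ord(\epsilon^2)$. For $|\epsilon|\le\epsilon_0$, set $\tau=\epsilon_0^2\,t$ and $F=Y_t/\epsilon_0^2$, holding $F$ at its $t=1$ value for larger $\tau$. Then \eqref{CK} holds with constants that are independent of $\epsilon_0$. If $\epsilon_0^2<a\sigma_0/2$, the flow reaches $t=1$ in $B_{\sigma_0/2}$.

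The successive approximations are holomorphic in $\epsilon$ and in the initial data, and they converge uniformly. Hence $\Phi_t$ is holomorphic in these variables, and so is $W$. The differentiation that led to \eqref{pullback} is justified, and the holomorphic implicit function theorem solves \eqref{defM} for $\mathcal M$. The Taylor series of $\Phi_1$, $W$ and $\mathcal M$ in $\epsilon$ converge, and they are the series defined by \eqref{iteration}. The inverse transformation is obtained in the same way, by running $t$ from $1$ to $0$.

\end{document}
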